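\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ma}{\mathsf{Max}}
\newcommand{\mi}{\mathsf{Min}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rwd}{\mathsf{rwd}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\nxt}{\mathsf{nxt}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\mean}{\mathsf{mean}}
\newcommand{\succR}{\mathrm{succ}\text{-}\exists\mathbb{R}}
\newcommand{\topic}[1]{\smallskip\noindent{\em #1}}
\newcommand{\notion}[1]{\smallskip\noindent{\bf #1}}

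\begin{document}
\sloppy

\title{{\bf Finite-Memory Synthesis in Stochastic Games with Boolean Combinations of Mean-Payoff and $\omega$-Regular Objectives}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Specifications of controllers mix logical requirements with bounds on long-run averages, and combine them by implication and disjunction as well as by conjunction. We study turn-based stochastic games whose objective is an arbitrary Boolean combination of $\omega$-regular conditions and of inequalities between mean-payoff values. Even without probabilistic transitions and $\omega$-regular conditions, these games are undecidable for infinite-memory strategies, and for pure finite-memory strategies they are as hard as Hilbert's tenth problem over the rationals.

We show that they are decidable for randomized finite-memory strategies. The optimal winning probability is a computable rational number, and some finite-memory strategy attains it. If the $\omega$-regular conditions are given as Boolean combinations of B\"uchi conditions on the game, then the threshold problem is complete for the succinct existential theory of the reals, a class between NEXP and EXPSPACE. The proof shows that every winning finite-memory strategy can be replaced by an interleaving of exponentially many randomized memoryless strategies. It also shows that pure strategies have exactly the power of rational probabilities. As an application, randomized finite-state synthesis is decidable for LTL with limit-average assertions.
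\end{abstract}

\section{Introduction}\label{sec:intro}

A controller runs for an unbounded time against an environment that is partly hostile and partly random. Some of its requirements are logical, for example that every request is answered. Others bound a long-run average, for example throughput or energy use. Such requirements are seldom just a list of demands. A typical contract says that \emph{if} the load is moderate on average, then the throughput is high, and that the energy use is low \emph{unless} an alarm keeps recurring. A language for these contracts has to be closed under the Boolean operations.

\topic{Turn-based stochastic games.}
The interaction is modelled by a finite game between player~$\ma$, the controller, and player~$\mi$, the environment. The owner of the current state picks an action. The action yields a vector of rewards and determines a distribution on the next state. Deterministic games and Markov decision processes (MDPs) are special cases.

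\topic{Boolean combinations of objectives.}
A mean-payoff value is the lower or upper limit of the average reward in one dimension. We allow every Boolean combination of polynomial inequalities between such values and of $\omega$-regular conditions. This covers the mean-payoff languages of~\cite{ADMW09}, the robust specifications of~\cite{Vel14,Vel15}, and LTL with limit-average assertions~\cite{BCHK14}. The combination is evaluated on each play, and $\ma$ maximizes the probability that it holds.

\topic{Computational questions.}
An implementation has finitely many states, so we ask for finite-memory strategies of $\ma$. Player~$\mi$ is unrestricted. The \emph{threshold problem} asks whether such a strategy guarantees the objective with a given probability. The \emph{almost-sure problem} is the case of probability~1.

\topic{Previous results.}
\begin{compactenum}
\item {\em Verification.} Model checking against Boolean combinations of mean-payoff conditions is decidable~\cite{ADMW09}, also together with LTL~\cite{BCHK14}.
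\item {\em Conjunctions.} Conjunctions of mean-payoff conditions give coNP-complete problems in deterministic games~\cite{VCDHRR15} and in stochastic games~\cite{CD16}. An LTL formula can be added as a further conjunct in deterministic games~\cite{BBFR13}.
\item {\em Boolean combinations, infinite memory.} The winner is undecidable, already in deterministic games~\cite{Vel15}.
\item {\em Boolean combinations, finite memory.} For pure strategies in deterministic games, Velner~\cite{Vel14} showed that optimal values of mean-payoff expressions are computable. He also showed that deciding the winner is inter-reducible with Hilbert's tenth problem over~$\rat$, for which no algorithm is known.
\end{compactenum}

\topic{Our contributions.}
To our knowledge, no exact decision procedure was known for finite-memory synthesis from this Boolean-closed language, with or without randomization. We settle the randomized case.
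\begin{compactenum}
\item {\em Decidability.} The optimal probability under randomized finite-memory strategies is rational and computable, and it is attained (Theorem~\ref{thm:value}). This holds with arbitrary $\omega$-regular conditions, and hence for LTL with limit-average assertions (Corollary~\ref{cor:ltl}).
\item {\em Complexity.} For Boolean combinations of B\"uchi and mean-payoff conditions, the threshold and almost-sure problems are $\succR$-complete (Theorem~\ref{thm:complexity}). Hardness needs neither probabilistic transitions, nor B\"uchi conditions, nor nonlinear inequalities.
\item {\em Strategies.} Exponentially many bits of memory suffice (Theorem~\ref{thm:cert}). Irrational probabilities are sometimes necessary. For almost-sure winning, rational probabilities can be eliminated, and the pure problem for the whole language is Turing equivalent to Hilbert's tenth problem over $\rat$ (Theorem~\ref{thm:pure}).
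\end{compactenum}

\topic{Key technical insights.}
The difficulty is to bound the memory of a winning strategy. The usual tool splits the actions at one state of $\mi$ and interleaves strategies for the two smaller games~\cite{Kop06,GK23}; see~\cite{CD16} for finite-memory strategies. It needs an objective that is preserved by interleaving plays, and our objectives are not.
\begin{compactitem}
\item We interleave around a \emph{leading run}, which is a play against an opponent who uses all his actions in turn. When $\mi$ does not play the action $a$ that the leading run needs, that run is suspended. A strategy for the game without $a$ takes over until $a$ is played. If the leading run advances forever, it alone determines the set of recurring actions (Lemma~\ref{lem:interleave}).
\item The leading runs can be taken from nested end components of any winning strategy. Each can be made memoryless without changing its action frequencies, as is done for MDPs in~\cite{CD16}. This gives a certificate with exponentially many real parameters (Lemma~\ref{lem:extract}).
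\item As in~\cite{Vel14}, correctness amounts to convex hulls of finitely many mean-payoff vectors being safe. Pure strategies force these vectors to be rational. Randomized strategies do not, so real algebraic geometry applies.
\end{compactitem}

\topic{Related works.}
MDPs with several mean-payoff objectives are studied in~\cite{BBCFK14}. The algorithms of~\cite{BKW18} give $\varepsilon$-optimal strategies for conjunctions of almost-sure mean-payoff objectives, and for Boolean combinations of \emph{expected} mean payoffs in a subclass of games. Recent work treats the memory needed for one mean-payoff condition together with a parity condition~\cite{DM26}, and alternating-time logic with conjunctive mean-payoff constraints~\cite{Naj26}. The recursion on the actions that $\mi$ stops using resembles the classical analysis of Muller games~\cite{Zie98}.

\section{Definitions}\label{sec:def}

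\notion{Stochastic games.}
A \emph{game} $\GG$ has a finite set $S=S_{\ma}\uplus S_{\mi}$ of states and a finite set $A$ of actions, partitioned into nonempty sets $A(s)$ for $s\in S$. We write $\src(a)=s$ if $a\in A(s)$. Each action $a$ has a rational distribution $\delta(a)$ on $S$, whose support is the set of \emph{successors} of $a$, and a reward $\rwd(a)\in\rat^d$. The game is \emph{deterministic} if every action has one successor.

A nonempty set $B\subseteq A$ is a \emph{subgame} if every successor of an action of $B$ is the source of an action of $B$. These sources are the states of $B$. We write $B(s)=B\cap A(s)$, and $\GG|B$ for the game restricted to $B$. An \emph{exit} of $B$ is an action $a\notin B$ whose source is a state of $B$ owned by $\mi$.

\notion{Plays and strategies.}
A \emph{play} is a sequence $s_0a_0s_1a_1\cdots$ in which $a_i\in A(s_i)$ and $s_{i+1}$ is a successor of $a_i$. A \emph{strategy} maps each finite history that ends in a state $s$ of the player to a distribution on $A(s)$. An initial state $s$ and strategies $\sigma$ of $\ma$ and $\pi$ of $\mi$ define a probability measure $\Prob_s^{\sigma,\pi}$ on plays.

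A \emph{finite-memory} strategy of $\ma$ consists of a finite set $M$, an initial value $m_0\in M$, an update function $\upd:M\times A\times S\to M$, and a distribution $\nxt(m,s)$ on $A(s)$ for each $m\in M$ and $s\in S_{\ma}$. The probabilities may be arbitrary reals. The strategy is \emph{rational} if they are rational, \emph{pure} if they are $0$ or $1$, and \emph{memoryless} if $|M|=1$.

\notion{Objectives.}
For a play $\rho$, let $\Inf(\rho)$ be the set of actions that occur infinitely often. Let $\underline{\mathsf{MP}}(\rho)$ and $\overline{\mathsf{MP}}(\rho)$ be the componentwise $\liminf$ and $\limsup$ of $\frac1n\sum_{i<n}\rwd(a_i)$.

A \emph{specification} $\varphi(C,x,y)$ is a Boolean formula whose atoms are the B\"uchi conditions ``$a\in C$'' for $a\in A$, and polynomial inequalities in $x,y\in\real^d$. Polynomials are written as terms over $+$, $\times$ and rational constants. The objective of $\ma$ is
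\[
\Omega=\{\rho\mid \varphi(\Inf(\rho),\underline{\mathsf{MP}}(\rho),\overline{\mathsf{MP}}(\rho))\}.
\]
Membership in $\Omega$ does not depend on any finite prefix. General $\omega$-regular conditions are reduced to this form in Corollary~\ref{cor:ltl}.

\notion{Values and decision problems.}
The \emph{value} of a state is
\[
\Val(s)=\sup_{\sigma\text{ finite-memory}}\ \inf_{\pi}\ \Prob_s^{\sigma,\pi}(\Omega).
\]
A strategy $\sigma$ \emph{wins almost surely} from $s$ if $\Prob_s^{\sigma,\pi}(\Omega)=1$ for all $\pi$. Given $\GG$, $\varphi$, $s$ and a rational $\lambda$, the threshold problem asks whether some finite-memory $\sigma$ has $\Prob_s^{\sigma,\pi}(\Omega)\geq\lambda$ for all~$\pi$. The almost-sure problem fixes $\lambda=1$.

\notion{The class $\succR$.}
This class consists of the problems that reduce in polynomial time to the truth of an existential sentence over the reals that is described by a Boolean circuit~\cite{ZBL23}. It lies between NEXP and EXPSPACE. We use three known facts.
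\begin{compactitem}
\item[(R1)] $\succR$ is the class of problems solved in nondeterministic exponential time by a real RAM, which may guess real numbers~\cite{BDLZ24}.
\item[(R2)] An existential sentence with $n$ variables and $m$ real polynomials of degree at most $D$ can be decided with $(mD)^{O(n)}$ arithmetic operations, comparisons, and evaluations of its Boolean structure~\cite{Ren92}.
\item[(R3)] The following problem is $\succR$-hard~\cite{ZBL23}. A Boolean circuit maps each of its inputs to an equation $x_i=\frac18$, $x_i+x_j=x_k$ or $x_i\cdot x_j=x_k$, where $i,j,k\in\{0,1\}^n$. Do these equations have a common solution with all variables in $[-\frac18,\frac18]$?
\end{compactitem}

\notion{End components.}
Fix a finite-memory strategy $\sigma$. A \emph{configuration} is a pair $(s,m)\in S\times M$. A \emph{move} from $(s,m)$ is a pair $(m,a)$ with $a\in A(s)$, where we require $\nxt(m,s)(a)>0$ if $s\in S_{\ma}$. The move leads to $(t,\upd(m,a,t))$ with probability $\delta(a)(t)$. A nonempty set $E$ of moves is an \emph{end component} if
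\begin{compactitem}
\item every configuration to which a move of $E$ can lead has a move in $E$,
\item $E$ contains all moves from each of its configurations owned by $\ma$, and
\item the graph that $E$ induces on its configurations is strongly connected.
\end{compactitem}
Let $\Act(E)$ be the set of actions that occur in $E$.

A \emph{flow} in $E$ is a distribution $f$ on $E$ with two properties. At every configuration the incoming mass equals the outgoing mass. At every configuration of $\ma$ the outgoing mass is split according to $\nxt$. The vectors $\sum_{(m,a)}f(m,a)\,\rwd(a)$, for all flows $f$ in $E$, form a polytope $\Poly(E)$. Clearly $E'\subseteq E$ implies $\Poly(E')\subseteq\Poly(E)$.

\notion{Safety.}
For $C\subseteq A$ and a polytope $P\subseteq\real^d$, the pair $(C,P)$ is \emph{safe} if $\varphi(C,\min Q,\max Q)$ holds for every nonempty finite $Q\subseteq P$. Here $\min$ and $\max$ are componentwise, so sets $Q$ of at most $2d$ points suffice. Shrinking $P$ preserves safety. The definition is chosen so that the following holds.
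\begin{quote}
$(\star)$ If $(\Inf(\rho),P)$ is safe and all limit points of the average reward of $\rho$ lie in $P$, then $\rho\in\Omega$.
\end{quote}
Indeed, take for $Q$ limit points that attain the $d$ lower and the $d$ upper limits. An end component $E$ is \emph{safe} if $(\Act(E),\Poly(E))$ is safe.

The next lemma adapts standard arguments for MDPs~\cite{CY95,BBCFK14}.

\begin{lemma}\label{lem:ec}
Let $\sigma$ be a finite-memory strategy.
\begin{compactenum}
\item If all end components reachable from a configuration are safe, then $\sigma$ wins almost surely from that configuration.
\item If $E$ is an unsafe end component, then from every configuration of $E$ player $\mi$ has a strategy under which $\Omega$ has probability $0$.
\end{compactenum}
\end{lemma}

\begin{proof}
(1) Under every strategy of $\mi$, the moves taken infinitely often almost surely form an end component $E$~\cite{CY95}. Each linear equation in the definition of a flow is satisfied by the move counts of the first $n$ steps, up to a constant and a martingale with bounded increments. By the strong law for such martingales, almost surely every limit point of the move frequencies is a flow in $E$. Now apply $(\star)$.

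(2) Let $Q\subseteq\Poly(E)$ witness that $E$ is unsafe. Let $q_1,q_2,\dots$ run through $Q$ cyclically, and let $f_j$ be a flow that yields $q_j$. Uniform choice among the moves of $E$ gives a flow $u$ with full support. Let $\pi_j$ choose the moves of $\mi$ in proportion to $(1-\frac1j)f_j+\frac1j u$. This flow is the stationary distribution of the resulting irreducible chain, whose mean reward is therefore $q_j+O(1/j)$.

By the ergodic theorem there is $N_j$ such that the following holds under $\pi_j$, from every configuration of $E$, with probability at least $1-2^{-j}$. All moves of $E$ occur in the first $N_j$ steps, and for all $n\geq N_j$ the average of the first $n$ rewards is within $1/j$ of the mean.

Player $\mi$ plays $\pi_j$ for $n_j$ steps, for $j=1,2,\dots$, where
\[
n_j= N_j+j\,(N_{j+1}+n_1+\dots+n_{j-1}).
\]
By the Borel--Cantelli lemma, almost surely the above event holds in all late rounds. The average is then $q_j+O(1/j)$ at the end of round $j$, and it stays within $O(1/j)$ of the segment $[q_j,q_{j+1}]$ during round $j+1$. So $\Inf(\rho)=\Act(E)$, $\underline{\mathsf{MP}}(\rho)=\min Q$ and $\overline{\mathsf{MP}}(\rho)=\max Q$. Hence $\rho\notin\Omega$.
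\end{proof}

\section{Certificates for Almost-Sure Winning}\label{sec:cert}

We show that almost-sure winning with finite memory has a witness whose size depends only on the game. In this section, $B$ is a subgame that contains all actions of $\ma$ and at least one action of every state.

\topic{Classes.}
Let $\alpha$ be a randomized memoryless strategy of $\ma$. Write $B[\alpha]$ for the Markov chain in which $\ma$ follows $\alpha$ and, at each of his states $t$, $\mi$ picks uniformly in $B(t)$. Fix a state $s$. A \emph{class} of $(B,s,\alpha)$ is a closed recurrent set of $B[\alpha]$ that is reachable from $s$. We identify it with the set $R$ of actions played in it with positive probability, and write $\mean(R)$ for its stationary mean reward.

An action $a\in B$ is \emph{branching} for $(B,s,\alpha)$ if $t=\src(a)$ belongs to $\mi$, is reachable from $s$ in $B[\alpha]$, and has $|B(t)|\geq2$.

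\topic{Plans and certificates.}
A \emph{plan} $K$ for $(B,s)$ consists of a randomized memoryless strategy $\alpha$ and, for every branching action $a$, a plan $K_a$ for $(B\setminus\{a\},\src(a))$. Thus a plan is a tree, and each node $v$ carries a triple $(B_v,s_v,\alpha_v)$. If $\mi$ has $k$ actions, the tree has at most $\sum_{j\leq k}k!/(k-j)!\leq 3\cdot k!$ nodes.

The classes of a plan are the classes of all its nodes, and classes of different nodes count as different. Let $R$ be a class of a node. The classes \emph{below} $R$ are all classes of the subplans $K_a$ of that node with $a\in R$. The plan is a \emph{certificate} if each of its classes $R$ satisfies two conditions:
\begin{compactitem}
\item[(C1)] $R'\subseteq R$ for every class $R'$ below $R$;
\item[(C2)] $(R,P_R)$ is safe, where $P_R$ is the convex hull of $\mean(R)$ and of the vectors $\mean(R')$ for all $R'$ below $R$.
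\end{compactitem}
A certificate is \emph{rational} if all its strategies $\alpha_v$ are rational.

\topic{Key ideas of the proof.}
A winning strategy may have arbitrarily many end components. Lemma~\ref{lem:extract} keeps only a few, namely those obtained by letting $\mi$ play uniformly and then deleting his actions one at a time. They are nested, which gives (C1) and (C2). Lemma~\ref{lem:interleave} builds a new strategy from them. Under this strategy, $\mi$ can only influence the order in which the runs of the nodes are interleaved.

\smallskip
For a finite-memory strategy and a configuration $c$, let $\Reach(B,c)$ be the set of moves that can occur from $c$ when $\mi$ uses only actions of $B$.

\begin{lemma}\label{lem:extract}
Let $\sigma$ be a finite-memory strategy and $c=(s,m)$ a configuration. Suppose that every end component contained in $\Reach(B,c)$ is safe. Then there is a certificate for $(B,s)$ in which every class $R$ has an end component $E_R\subseteq\Reach(B,c)$ with
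\[
\Act(E_R)=R\qquad\text{and}\qquad\mean(R)\in\Poly(E_R).
\]
If $\sigma$ is rational, then so is the certificate.
\end{lemma}

\begin{proof}
We use induction on $|B|$. Consider the Markov chain on configurations that starts in $c$, in which $\ma$ follows $\sigma$ and $\mi$ picks uniformly in $B$. Its moves are those of $\Reach(B,c)$. Let $Z$ be the set of states that occur in its configurations. Each closed recurrent set $E$ of this chain is an end component, and $\Reach(B,c')=E$ for every configuration $c'$ of $E$.

\topic{The strategy at the root.}
Choose a maximal family $E_1,\dots,E_r$ of closed recurrent sets whose sets of states $U_1,\dots,U_r$ are pairwise disjoint. Let $f_i$ be the stationary distribution on the moves of $E_i$, and let $g_i(a)=\sum_{m'} f_i(m',a)$. Define $\alpha$ at a state $t\in S_{\ma}$ as follows.
\begin{compactitem}
\item If $t\in U_i$, play $a\in A(t)$ with probability proportional to $g_i(a)$.
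\item If $t\in Z\setminus\bigcup_iU_i$, play uniformly among the actions of $A(t)$ that occur in $\Reach(B,c)$.
\item Otherwise play an arbitrary fixed action.
\end{compactitem}
If $\sigma$ is rational, then so are the $f_i$ and $\alpha$.

\topic{Its classes.}
Sum the flow equations of $f_i$ over the memory. This shows that $g_i$ conserves mass at every state. At states of $\ma$ it splits the mass according to $\alpha$, and at states of $\mi$ it splits the mass equally among the actions of $B$. So $g_i$ is stationary for $B[\alpha]$. Its support $\Act(E_i)$ is strongly connected because $E_i$ is. Hence $\Act(E_i)$ is a closed recurrent set of $B[\alpha]$, and its mean reward lies in $\Poly(E_i)$.

The set $Z$ is closed in $B[\alpha]$. Let $t\in Z$, and take a reachable configuration with state $t$. It has a path to some closed recurrent set, and by maximality this set contains a configuration with state in $\bigcup_iU_i$. So there is a path from the configuration to $\bigcup_iU_i$. Its projection on the game, up to the first visit to $\bigcup_iU_i$, is a path of $B[\alpha]$. Therefore every class $R$ of $(B,s,\alpha)$ equals some $\Act(E_i)$, and we set $E_R=E_i$.

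\topic{The subplans.}
Let $a$ be branching and $t=\src(a)$, so that $t\in Z$. Choose a reachable configuration $c_a$ with state $t$, and choose it in $E_i$ if $t\in U_i$. Since $\Reach(B\setminus\{a\},c_a)\subseteq\Reach(B,c)$, the induction hypothesis gives a certificate $K_a$, together with end components for its classes.

It remains to check the two conditions for a class $R=\Act(E_i)$ of the root. For branching $a\in R$ we have $\Reach(B\setminus\{a\},c_a)\subseteq E_i$. So every class $R'$ below $R$ has $E_{R'}\subseteq E_i$. This gives $R'\subseteq R$, which is (C1), and $\mean(R')\in\Poly(E_i)$. By convexity $P_R\subseteq\Poly(E_i)$. As $E_i$ is safe, (C2) follows.
\end{proof}

\topic{Solo runs.}
The \emph{solo run} $\omega_v$ of a node $v$ is the following random play from $s_v$. Player $\ma$ follows $\alpha_v$. Each state $t$ of $\mi$ has a \emph{pointer} that moves through $B_v(t)$ in a fixed cyclic order. At each visit to $t$, the action under the pointer is played and the pointer advances.

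\begin{lemma}\label{lem:solo}
Almost surely there is a class $R_v$ of $v$ such that $\Inf(\omega_v)=R_v$ and the average reward of $\omega_v$ converges to $\mean(R_v)$.
\end{lemma}

\begin{proof}
Almost surely, at every state that is visited infinitely often, every action that has positive probability in $B_v[\alpha_v]$ is played infinitely often, and it leads infinitely often to each of its successors. Thus $\Inf(\omega_v)$ is closed in $B_v[\alpha_v]$. It is also strongly connected and reachable from $s_v$, so it is a class $R_v$.

Almost surely, every limit point of the action frequencies is stationary for $B_v[\alpha_v]$. For the choices of $\ma$ and of chance this follows from the strong law. For $\mi$ it follows from the cyclic order. Such a limit point is supported on $R_v$, and $R_v$ has a unique stationary distribution.
\end{proof}

\begin{lemma}\label{lem:interleave}
If there is a certificate for $(A,s)$, then $\ma$ wins almost surely from $s$ with a strategy that uses $O(|A|\cdot k!)$ bits of memory, where $k$ is the number of actions of $\mi$.
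\end{lemma}

\begin{proof}
For every node, the memory holds its pointers and a \emph{status}. The status is either \emph{running} or \emph{waiting for $a$}, for an action $a$ of $\mi$. This takes $O(|A|)$ bits per node. Initially all nodes are running.

\topic{The strategy.}
Every step of the play is handed to the root and passed down the tree until some node \emph{owns} it. A node $v$ treats a step at state $t$ as follows.
\begin{compactitem}
\item Let $t\in S_{\ma}$. If $v$ is running, it owns the step and draws the action from $\alpha_v(t)$. If $v$ is waiting for $a$, it passes the step to its subplan $K_a$.
\item Let $t\in S_{\mi}$, and let $b$ be the action that $\mi$ plays. If $v$ is running, it first starts waiting for the action under its pointer at $t$. In either case $v$ is now waiting for some action $a$. If $b=a$, then $v$ owns the step, advances its pointer at $t$, and becomes running. If $b\neq a$, it passes the step to $K_a$.
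\end{compactitem}

\topic{Invariants.}
We claim that for every node $v$:
\begin{compactenum}[(i)]
\item the steps handed to $v$ form a play prefix from $s_v$ that uses only actions of $B_v$;
\item the steps owned by $v$ form a prefix of a solo run of $v$.
\end{compactenum}
Property (i) holds at the root. Suppose it holds at $v$. A period in which $v$ waits for $a$ begins at $\src(a)$ and ends just before the next step that plays $a$, again at $\src(a)$. Deleting the steps in such periods therefore leaves a play prefix, in which $\mi$ follows the pointers of $v$. This is (ii).

If a period of waiting for $a$ contains a step, then its first action belongs to $B_v(\src(a))\setminus\{a\}$. By (ii), $\src(a)$ is reachable from $s_v$ in $B_v[\alpha_v]$. So $a$ is branching and $K_a$ exists. The periods of waiting for $a$ all start at $\src(a)$, all completed ones end there, and none of them contains $a$. Their concatenation is a play prefix from $\src(a)$ in $B_v\setminus\{a\}$. This is (i) for the root of $K_a$.

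\topic{Coupling.}
Fix a strategy of $\mi$. The owner of a step is determined before the random choices of $\ma$ and of chance in that step are made. Given the past, these choices are distributed as in the next step of the owner's solo run. We may therefore sample independent infinite solo runs $\omega_v$ in advance and reveal them one step at a time. The play $\rho$ is then an interleaving of prefixes of these runs. Almost surely all of them satisfy Lemma~\ref{lem:solo}. We fix such an outcome and show that $\rho\in\Omega$.

\topic{The leading run.}
Call a node \emph{active} if it owns infinitely many steps. Suppose a node is handed all but finitely many steps and is not active. Then it eventually waits for one action $a$ forever, and $K_a$ is handed all but finitely many steps. Descending from the root, we find an active node $v$ that is handed all but finitely many steps.

Let $R=R_v$. From some point on $\omega_v$ plays only actions of $R$, so $v$ waits only for actions of $R$. Every other active node $u$ thus lies in a subplan $K_a$ of $v$ with $a\in R$, and $R_u$ is below $R$. By (C1),
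\[
\Inf(\rho)=\bigcup_{u\text{ active}}R_u=R.
\]
The average reward of a prefix of $\rho$ is a convex combination of average rewards of prefixes of the solo runs. The weights of the inactive nodes tend to $0$, and the average of an active node $u$ tends to $\mean(R_u)$. So all limit points lie in $P_R$. By (C2) and $(\star)$, we get $\rho\in\Omega$.
\end{proof}

\begin{theorem}\label{thm:cert}
Player $\ma$ has a finite-memory strategy that wins almost surely from $s$ if and only if there is a certificate for $(A,s)$. In that case $2^{O(|A|\log|A|)}$ bits of memory suffice.
\end{theorem}

\begin{proof}
Let $\sigma$ win almost surely from $s$. Player $\mi$ can reach every end component in $\Reach(A,(s,m_0))$ with positive probability. By Lemma~\ref{lem:ec}(2) all of them are safe, so Lemma~\ref{lem:extract} applies. The converse and the memory bound are Lemma~\ref{lem:interleave}.
\end{proof}

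\topic{Significance of Theorem~\ref{thm:cert}.}
The size of the certificate and the memory bound depend only on the number of actions. They do not depend on the rewards, the transition probabilities or the specification. The theorem also needs no closure property of the objective. In particular, memoryless strategies need not suffice for $\mi$, and the set of allowed mean-payoff vectors may be nonconvex and may change with the set of recurring actions.

\section{Optimal Values and Their Complexity}\label{sec:value}

We first reduce values to almost-sure winning. We then prove matching upper and lower complexity bounds.

\subsection{From almost-sure winning to values}

The argument follows the value-class method for prefix-independent objectives~\cite{CdAH05,GH10}. We give it in full because only one of our players is restricted to finite memory.

\topic{The claim game.}
A \emph{claim} at $s$ is a subgame $B$ containing the state $s$ such that $\ma$ has a finite-memory strategy that wins almost surely from $s$ in $\GG|B$. We define a finite turn-based stochastic game $\GG^*$ in which $\ma$ wants to reach a new state $\top$. Whenever the play arrives at a state $s$ of $\GG$, player $\ma$ has two options.
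\begin{compactitem}
\item She may pass. The owner of $s$ then plays an action $a\in A(s)$.
\item She may announce a claim $B$ at $s$. Player $\mi$ then either moves to $\top$ or plays an exit $a$ of $B$, whose source may be any of his states in $B$.
\end{compactitem}
After an action $a$, the next state is drawn from $\delta(a)$.

Finite reachability games have rational values that satisfy the optimality equations, and they have optimal pure memoryless strategies~\cite{Con92}. Let $w(s)$ be the value of $\GG^*$ on arrival at $s$, and let $w(a)=\sum_t\delta(a)(t)\,w(t)$.

\begin{theorem}\label{thm:value}
For every state $s$ we have $\Val(s)=w(s)$. The value is rational, and it is attained by a finite-memory strategy.
\end{theorem}

\begin{proof}
\topic{Lower bound.}
Player $\ma$ follows an optimal pure memoryless strategy of $\GG^*$. When it announces a claim $B$, she plays her almost-sure winning strategy for $\GG|B$ until $\mi$ plays an exit, and then she resumes. This strategy has finite memory.

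A strategy of $\mi$ in $\GG$ induces a randomized strategy in $\GG^*$, where never playing an exit after a claim counts as moving to $\top$. So with probability at least $w(s)$ there is a claim after which no exit is played. After any given claim, the probability that no exit is played and $\Omega$ fails is $0$. Hence $\Omega$ has probability at least $w(s)$.

\topic{Upper bound.}
Fix a finite-memory strategy $\sigma$. Call an action $a$ \emph{raising} if $w(a)>w(\src(a))$. Since $\ma$ may pass, none of her actions is raising, and every state of $\mi$ has a non-raising action. Let $\mi$ choose uniformly among his non-raising actions. Then $w$ is a supermartingale along the resulting Markov chain on configurations. It is therefore constant on each closed recurrent set $E$, say with value $w_E$.

Suppose that all end components contained in $E$ are safe. The set $B=\Act(E)$ is a subgame, and its exits are the raising actions at its states. In $\GG|B$, the moves reachable from a configuration of $E$ are those of $E$. By Lemma~\ref{lem:ec}(1), $B$ is a claim at each of its states. The optimality equations give
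\[
w_E\ \geq\ \min\bigl(\{1\}\cup\{w(a)\mid a\text{ is an exit of }B\}\bigr).
\]
Every exit has $w(a)>w_E$, so $w_E=1$.

Thus every $E$ with $w_E<1$ contains an unsafe end component. Once in $E$, the chain reaches that component almost surely, and $\mi$ then switches to the strategy of Lemma~\ref{lem:ec}(2). Under this strategy of $\mi$, the probability of $\Omega$ is at most the probability of entering a set $E$ with $w_E=1$. By the supermartingale property, this is at most $w(s)$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
The threshold problem is in $\succR$.
\end{lemma}

\begin{proof}
By (R1) it suffices to give a nondeterministic exponential-time algorithm for a real RAM.

\topic{Checking a certificate.}
A plan has exponentially many nodes. We guess the strategies $\alpha_v$, compute the classes by graph search, and guess and verify their stationary distributions. Condition (C1) is then easy to check.

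For (C2) we must test the safety of $(R,\mathrm{conv}\,V)$, where $V$ has exponentially many points. A violation is witnessed by at most $2d$ points. By Carath\'eodory's theorem, each of them is a convex combination of at most $d+1$ points of $V$. So it suffices to test all subsets $V'\subseteq V$ with $|V'|\leq2d(d+1)$, and there are exponentially many of these. For each $V'$, the existence of a violation in $\mathrm{conv}\,V'$ is an existential sentence with polynomially many variables and polynomials, of polynomial degree. By (R2) it is decided in exponential time.

\topic{Checking the threshold.}
For each state we guess at most one claim, together with a certificate for it (Theorem~\ref{thm:cert}). The game $\GG^*$ restricted to these claims has polynomial size, so we can solve it in exponential time. We accept if its value at $s$ is at least $\lambda$. Restricting the claims cannot increase the value, and an optimal memoryless strategy uses at most one claim per state. Correctness now follows from Theorem~\ref{thm:value}.
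\end{proof}

The certificates with given supports form a semialgebraic set that is effectively definable over $\rat$. By quantifier elimination we can list all claims and find a certificate with algebraic probabilities for each of them. So the value and an optimal strategy are computable.

\begin{corollary}\label{cor:ltl}
Let the objective be a Boolean combination of $\omega$-regular sets of plays and of polynomial inequalities between mean-payoff values. Then the value is rational and computable, and an optimal randomized finite-memory strategy can be constructed. In particular, this holds for LTL with limit-average assertions.
\end{corollary}

\begin{proof}
Take the product of $\GG$ with deterministic Muller automata for the $\omega$-regular sets. Each acceptance condition becomes a Boolean condition on $\Inf(\rho)$, and finite-memory strategies transfer in both directions.

The truth of a limit-average assertion is the same at all positions of a play. A case distinction on these truth values turns an LTL formula with such assertions into a Boolean combination of assertions and ordinary LTL formulas, as in~\cite{BCHK14}.
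\end{proof}

\subsection{Lower bound}

\topic{Key ideas.}
Velner~\cite{Vel14} showed that convex combinations chosen by $\mi$ can enforce polynomial equations. We use this idea with exponentially many variables. Player $\mi$ names a variable by a bit string, and $\ma$ reveals its value as her average answer. To multiply two variables, $\mi$ asks for the second one with a frequency given by the first.

\begin{lemma}\label{lem:lower}
The almost-sure problem is $\succR$-hard. This holds for deterministic games and for Boolean combinations of the atoms $\underline{\mathsf{MP}}_j\geq0$ and $\underline{\mathsf{MP}}_j>0$.
\end{lemma}

\begin{proof}
We reduce from (R3). Let the circuit have $N$ wires. We may assume that it outputs three indices for every equation, using dummy indices for $x_i=\frac18$.

\topic{The game.}
The game proceeds in rounds. Player $\mi$ chooses a \emph{block} $b\in\{0,1,2,3\}$. He then chooses a string bit by bit, of length $N$ if $b=0$ and of length $n$ otherwise. Finally $\ma$ chooses an \emph{answer} in $\{-\frac18,\frac18\}$. The states record only the block and the position in the round. There are three kinds of reward:
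\begin{compactitem}
\item $c_b$ is $1$ when block $b$ is chosen;
\item $u_{b,p,\beta}$ is $1$ when bit $p$ of a string in block $b$ is set to $\beta$;
\item $v_b$ is the answer given in block $b$.
\end{compactitem}
All other rewards are $0$. We use the same names for the coordinates of a mean reward vector.

\topic{Bad vectors.}
In a vector, block $b$ \emph{shows a string} if $c_b>0$ and, for every $p$, we have $u_{b,p,0}=0$ or $u_{b,p,1}=0$. The statement that bit $p$ of this string is $\beta$ is expressed by $u_{b,p,1-\beta}=0$. A vector is \emph{bad} if the four blocks show strings $z_0,z_1,z_2,z_3$ and one of the following holds.
\begin{compactitem}
\item[(B1)] We have $z_1=z_2=z_3$ and $c_1=c_2=c_3$, and $v_1\neq v_2$ or $v_1\neq v_3$.
\item[(B2)] The string $z_0$ is a correct assignment to the wires of the circuit, its output is an equation with indices $(i,j,k)=(z_1,z_2,z_3)$, and:
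\begin{compactitem}
\item for $x_i=\frac18$, we have $8v_1\neq c_1$;
\item for $x_i+x_j=x_k$, we have $c_1=c_2=c_3$ and $v_1+v_2\neq v_3$;
\item for $x_i\cdot x_j=x_k$, we have $c_1=c_3$ and
\[
(c_2=v_1\wedge v_2\neq v_3)\ \vee\ (c_2=-v_1\wedge -v_2\neq v_3)\ \vee\ (v_1=0\wedge v_3\neq0).
\]
\end{compactitem}
\end{compactitem}
Suppose that $v_b=c_b\xi_b$ for $b=1,2,3$ and fixed reals $\xi_1,\xi_2,\xi_3$. Then the following holds.
\begin{quote}
$(\dagger)$ The numerical condition of (B1) holds for some positive $c_1,c_2,c_3$ if and only if the $\xi_b$ are not all equal. Each numerical condition of (B2) holds for some positive $c_1,c_2,c_3$ if and only if $(\xi_1,\xi_2,\xi_3)$ violates the equation.
\end{quote}
Only the product needs a comment. Its three disjuncts treat $\xi_1>0$, $\xi_1<0$ and $\xi_1=0$. In the first, for instance, $c_2=v_1$ gives $v_2=c_1\xi_1\xi_2$, while $v_3=c_1\xi_3$.

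\topic{The specification.}
Badness is a positive Boolean combination, of polynomial size, of atoms $L\geq0$ and $L>0$, where the $L$ are homogeneous linear forms. Add a reward dimension for each form $L$. Let $\varphi$ be the negation of this combination, evaluated on $\underline{\mathsf{MP}}$. If the positive combination holds for $\min Q$, then it holds for each point of $Q$. So an end component $E$ is safe if and only if $\Poly(E)$ contains no bad vector.

\topic{From a solution to a strategy.}
Let $(x_i)$ be a solution. Player $\ma$ remembers the string $i$ of the current round. In blocks $1$, $2$ and $3$ she answers $\frac18$ with probability $\frac12+4x_i$, so her expected answer is $x_i$. In block $0$ she answers $\frac18$.

Every flow is a nonnegative combination of rounds. If block $b\geq1$ shows the string $i$, then all rounds of that block in the combination use $i$, so $v_b=c_bx_i$. By $(\dagger)$ no flow yields a bad vector. By Lemma~\ref{lem:ec}(1) the strategy wins almost surely.

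\topic{From a strategy to a solution.}
Let $\sigma$ win almost surely. Let $E$ be a closed recurrent set that is reached when $\mi$ plays uniformly. It is closed under all actions of $\mi$, and it is safe by Lemma~\ref{lem:ec}(2).

For a block $b$ and a string $z$, let $\mi$ repeat the round $(b,z)$ forever inside $E$. A closed recurrent set of the resulting chain gives a vector $p_{b,z}\in\Poly(E)$. In this vector, block $b$ shows $z$, the rewards of the other blocks are $0$, and $v_b=c_b\,\xi_{b,z}$ for some $\xi_{b,z}\in[-\frac18,\frac18]$.

Take any strings $z_0,\dots,z_3$. Convex combinations of the four vectors $p_{b,z_b}$ lie in $\Poly(E)$, and they realize all positive ratios between $c_1$, $c_2$ and $c_3$. None of them is bad. By $(\dagger)$ and (B1), we get $\xi_{1,i}=\xi_{2,i}=\xi_{3,i}$ for every $i$. By $(\dagger)$ and (B2), these common values satisfy every equation.
\end{proof}

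Lemmas~\ref{lem:upper} and~\ref{lem:lower} give the main complexity result.

\begin{theorem}\label{thm:complexity}
For stochastic games with Boolean combinations of B\"uchi and mean-payoff conditions, the threshold problem and the almost-sure problem under randomized finite-memory strategies are $\succR$-complete. In particular, they are NEXP-hard and in EXPSPACE.
\end{theorem}

\section{Pure Finite-Memory Strategies}\label{sec:pure}

Certificates also explain the gap between our result and the pure case. Hilbert's tenth problem over $\rat$ asks whether a polynomial with integer coefficients has a rational zero.

\begin{theorem}\label{thm:pure}
For every game, specification and state $s$, the following are equivalent.
\begin{compactenum}
\item A pure finite-memory strategy wins almost surely from $s$.
\item A rational finite-memory strategy wins almost surely from $s$.
\item There is a rational certificate for $(A,s)$.
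\end{compactenum}
Deciding these statements is Turing equivalent to Hilbert's tenth problem over~$\rat$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemmas~\ref{lem:ec} and~\ref{lem:extract}. Assume (3). Give each node $v$ a pointer at every state $t$ of $\ma$ as well. This pointer moves through a cyclic list in which each action $a$ has frequency $\alpha_v(t)(a)$, and it replaces the random draw. The proofs of Lemmas~\ref{lem:solo} and~\ref{lem:interleave} apply unchanged, apart from the memory bound. This gives (1).

By quantifier elimination, (3) says that a computable quantifier-free formula over the ordered field has a rational solution. A rational number is nonnegative exactly if it is a sum of four rational squares, and it is nonzero exactly if it has an inverse. So the question reduces to the rational solvability of polynomial equations. The converse reduction is Velner's~\cite{Vel14}. It applies because, in a deterministic game, a pure strategy wins almost surely exactly if all its plays are winning.
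\end{proof}

\begin{remark}
Irrational probabilities can be necessary. Apply the reduction of Lemma~\ref{lem:lower} to the system
\[
x_1=\tfrac18,\qquad x_1\cdot x_1=x_2,\qquad x_3+x_3=x_2,\qquad x_4\cdot x_4=x_3 .
\]
It has solutions in $[-\frac18,\frac18]$, so $\ma$ wins almost surely with a randomized finite-memory strategy. All solutions have $x_4=\pm\sqrt2/16$. For a rational strategy, the numbers $\xi_{b,z}$ in that proof are rational. Hence no rational finite-memory strategy wins almost surely, and in particular no pure one.
\end{remark}

\section{Conclusion}\label{sec:con}

Randomized finite-memory synthesis is decidable in turn-based stochastic games for all Boolean combinations of $\omega$-regular and mean-payoff conditions. When the $\omega$-regular conditions are B\"uchi conditions on the game, it is $\succR$-complete. The arithmetic obstacle in the pure case comes only from the requirement that the certificate be rational. Our strategies use exponentially many bits of memory, and we do not know whether polynomially many would suffice. We have considered deterministic memory updates and turn-based games only. Hidden random updates and simultaneous moves are natural next cases.

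\end{document}
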